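\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\half}{{\frac12}}

\title{The Temperley-Lieb quotient of the\\ Lawrence-Krammer representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigelow proved that, at $t=-q^{-1}$, the image of the Lawrence-Krammer module
$H_2(\tC)$ in relative homology is the $(n-2,2)$ representation of the
Temperley-Lieb algebra, provided $q^2\neq1$ and $q^3\neq1$.
We give a short proof which needs only $q\neq1$.
It rests on one rule for cutting a square, and uses no basis of $H_2(\tC)$.
The same rule also gives a short proof that $H_2(\tC)$ is free.
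\end{abstract}

\section{Introduction}

The braid group $B_n$ acts on the second homology of a covering $\tC$
of the space of pairs of points in a punctured disk.
This action, which is linear over $\Lambda=\Z[q^{\pm1},t^{\pm1}]$,
is the Lawrence-Krammer representation.
It is best known for being faithful \cite{Big01}, \cite{Kra02},
but it arose in Lawrence's topological construction
of representations of the Temperley-Lieb algebra \cite{Law90}.
Bigelow \cite{Big03} gave that connection a simple form:
when $t=-q^{-1}$, the image of $H_2(\tC)$ in a relative homology module
is the representation corresponding to the partition $(n-2,2)$.
Our goal is a simpler proof of his theorem.

Bigelow starts by finding a basis of $H_2(\tC)$.
This takes closed surfaces of genus one, two and three,
a rank computation, and an inductive divisibility argument.
He then checks the Hecke and Temperley-Lieb relations
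on two specially constructed bases of eigenvectors,
and finally identifies the module.
The eigenvectors require $q^2\neq1$ and $q^3\neq1$,
a restriction he later suggested could be avoided \cite[Section 6.3]{Big04}.

We instead record a homology class by its intersection numbers
with the squares formed from pairs of vertical edges.
In Section~\ref{sec:squares} we prove a rule for computing with these numbers.
In Section~\ref{sec:tl} the rule shows that, at $t=-q^{-1}$,
they transform by the standard spin chain action of the Temperley-Lieb algebra.
No relation then has to be checked in homology,
and the only closed surface we need is one torus.
In Section~\ref{sec:basis}, on which the main theorem does not depend,
we use the same numbers to find a basis of $H_2(\tC)$.

Most of the ingredients have appeared before.
The cutting rule is a variant of computations in
\cite[Lemma 4.5]{Big03} and \cite[Section 5]{Big04},
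and Lemma~\ref{lem:relative} uses the compression argument of
\cite[Lemma 3.1]{Big04}.
Families of loops and edges based on the boundary were used by
Felder and Wieczerkowski \cite{FW91} and Martel \cite{Mar22}
to model representations of quantum $\mathfrak{sl}_2$.
The coefficients in Lemmas \ref{lem:relation} and \ref{lem:action} occur,
with other conventions, in Budney's cell complex \cite[Section 3.3]{Bud05}.
Jackson and Kerler \cite{JK11} used the two-dimensional representation of
quantum $\mathfrak{sl}_2$ to explain the Temperley-Lieb submodule
of Krammer's matrix representation.
Our contribution is the short route from these ideas to the image of $H_2(\tC)$.
We use none of these papers' results without proof.

Throughout, $D$ is the closed unit disk in the complex plane,
and $D_n$ is obtained by removing real points $p_1<\dots<p_n$ from its interior.
We regard $B_n$ as the mapping class group of $D_n$,
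with $\sigma_k$ the anticlockwise half twist exchanging $p_k$ and $p_{k+1}$.
The lower half of $\partial D$ is called $J$.
Tensor products are over $\Lambda$.

\section{Definitions}

\subsection{The covering space}

Write $C$ for the space of two-element subsets of $D_n$.
For a loop $\ell$ in $C$, put $\Phi(\ell)=q^at^b$,
where $a$ is the total winding number of the two points about the punctures
and $b$ is the number of half turns they make about each other,
both counted anticlockwise.
The kernel of $\Phi$ defines the covering space $\tC$.
A lift of $\ell$ that starts at $c$ ends at $\Phi(\ell)c$,
and the covering transformations make homology into a $\Lambda$-module.

The pairs contained in $J$ form a contractible subset of $C$.
Fix one lift of this subset and call it the {\em base sheet}.
Each braid has a unique lift to $\tC$ fixing the base sheet.
The resulting action on $H_2(\tC)$ is the Lawrence-Krammer representation.

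\subsection{An intersection pairing}

Let $\nu_\epsilon$ consist of those $\{z,w\}\in C$ for which
two of the points $z,w,p_1,\dots,p_n$ are less than $\epsilon$ apart.
A tilde denotes the preimage in $\tC$.
Homology relative to $\tnu$ means the inverse limit, as $\epsilon\to0$,
of homology relative to $\tnu_\epsilon$.

Ordinary intersection numbers in the four-manifold $\tC$ give the pairing
$$\langle x,y\rangle=\sum_{a,b\in\Z}(x\cdot q^at^by)\,q^at^b,$$
which is defined on
$$H_2(\tC)\times H_2(\tC,\partial\tC\cup\tnu)
\quad\text{and on}\quad
H_2(\tC,\tnu)\times H_2(\tC,\partial\tC).$$
See \cite[Appendix E]{Kaw96}.
The two versions agree on $H_2(\tC)\times H_2(\tC,\partial\tC)$.
They are $B_n$-invariant and $\Lambda$-linear in $x$, and
$\langle x,q^at^by\rangle=q^{-a}t^{-b}\langle x,y\rangle$.
Lifts of two surfaces in $C$ have pairing zero if the surfaces are disjoint,
and a unit if they meet once transversely.

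\subsection{The Temperley-Lieb algebra}
\label{sec:algebra}

Let $R$ be a commutative ring with an invertible element $q^\half$.
The $R$-algebra $\TL_n$ has generators $e_1,\dots,e_{n-1}$ and relations
$$e_k^2=-(q^\half+q^{-\half})e_k,\qquad
e_ke_{k\pm1}e_k=e_k,\qquad
e_ke_l=e_le_k\quad(|k-l|>1).$$
The braid group acts on any $\TL_n$-module by $\sigma_k\mapsto1+q^\half e_k$.

The $(n-2,2)$ representation is $S=M/(M\cap N)$,
where $M=\TL_ne_1e_3$ and $N=\sum_{k\ge5}\TL_ne_k$.
For $n<4$ we take $M=S=0$.
The module $S$ is spanned by
$$s_{i,j}=(e_i\cdots e_2e_1)(e_{j-1}\cdots e_4e_3),
\qquad i\ge1,\quad \max(i+1,3)<j\le n.$$
Indeed, in the usual diagram basis \cite{Wes95},
$M$ is spanned by multiples of diagrams that have the two caps of $e_1e_3$.
Those with a third cap lie in $N$, and the others are the $s_{i,j}$.

For any commutative ring $A$, let $P(A)$ be the free $A$-module
on the monomials $x_ix_j$, $i<j$, in commuting variables $x_1,\dots,x_n$.
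Define $E_k$ on $P(R)$ by
$$E_k(x_kx_l)=-E_k(x_{k+1}x_l)=(x_{k+1}-qx_k)x_l\qquad(l\neq k,k+1),$$
with all other monomials sent to zero.
Then $e_k\mapsto q^{-\half}E_k$ makes $P(R)$ a $\TL_n$-module.
This is the two-particle part of the classical spin chain representation
\cite{TL71}.
To check the relations, note that distant $E_k$ act on different variables,
and that each $v=(x_{k+1}-qx_k)x_l$ satisfies
$E_kv=-(1+q)v$ and $E_kE_{k\pm1}v=qv$.

\section{Some squares}
\label{sec:squares}

\subsection{A cutting rule}

An {\em edge} is a path in $D$ that starts on $J$,
ends on $\partial D$ or at a puncture, and otherwise avoids the punctures.
Call edges $\alpha$ and $\beta$ {\em disjoint} if they do not meet in $D_n$.
In that case $(x,y)\mapsto\{\alpha(x),\beta(y)\}$ is a map to $C$
from a square, with any side that corresponds to a puncture omitted.
Lift it so that the corner $(0,0)$ lies in the base sheet.
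This gives a class $[\alpha,\beta]\in H_2(\tC,\partial\tC\cup\tnu)$.
For $h\in H_2(\tC)$, write
$$h(\alpha,\beta)=\langle h,[\alpha,\beta]\rangle.$$
This changes sign when the edges are exchanged,
is invariant under homotopy through pairs of disjoint edges,
and vanishes if $\beta$ lies in $\partial D$.
For a braid $\sigma$ we have
$(\sigma h)(\alpha,\beta)=h(\sigma^{-1}\alpha,\sigma^{-1}\beta)$.

Let $\alpha_i$ be the vertical edge from $J$ to $p_i$.
Let $\alpha_i^-$ and $\alpha_i^+$ be straight edges to $p_i$
that start just to the left and just to the right of $\alpha_i$.
Let $\gamma_i$ run from $\alpha_i^-(0)$ up the left side of $\alpha_i$,
over $p_i$, and down to $\alpha_i^+(0)$, staying close to $\alpha_i$.
See Figure~\ref{fig:edges}.
In a product of edges, the factors are traversed from left to right
and are joined along $J$ where necessary.
Put
$$h_{i,j}=h(\alpha_i,\alpha_j)\quad(i<j),\qquad h_i=h(\alpha_i,\alpha_i^-).$$

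\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\begin{scope}
\draw[gray] (-1.1,0)--(1.1,0) node[right,black]{$J$};
\draw[thick] (0,0) node[below]{$\alpha_i^{\vphantom{+}}$}--(0,1.5);
\draw[dashed] (-0.6,0) node[below]{$\alpha_i^-$}--(0,1.5);
\draw[dashed] (0.6,0) node[below]{$\alpha_i^+$}--(0,1.5);
\draw[thick,->] (-0.6,0)--(-0.6,1.5) arc(180:0:0.6)--(0.6,0.9);
\draw[thick] (0.6,1)--(0.6,0);
\node at (0.9,1.6){$\gamma_i$};
\fill (0,1.5) circle(2pt);
\end{scope}
\begin{scope}[xshift=3.9cm]
\draw[gray] (-0.8,0)--(1.7,0);
\draw[thick] (0,0)..controls(0,0.8)and(-0.5,0.9)..(-0.5,1.5)
  ..controls(-0.5,2.3)and(0.9,2.3)..(1.2,1.5);
\draw[thick] (1.2,0)..controls(1.2,0.9)and(0.3,0.7)..(0,1.5);
\fill (0,1.5) circle(2pt) (1.2,1.5) circle(2pt);
\node at (2.15,1){$\simeq$};
\end{scope}
\begin{scope}[xshift=7.4cm]
\draw[gray] (-0.8,0)--(1.7,0);
\draw[thick] (0,0)--(0,1.5);
\draw[thick] (-0.4,0)--(-0.4,1.5) arc(180:0:0.4)--(0.4,0.04)
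  --(1.2,0.04)--(1.2,1.5);
\fill (0,1.5) circle(2pt) (1.2,1.5) circle(2pt);
\end{scope}
\end{tikzpicture}
\caption{The edges near $p_i$, and the homotopy from
$(\sigma_k^{-1}\alpha_k,\sigma_k^{-1}\alpha_{k+1})$
to $(\gamma_k\alpha_{k+1},\alpha_k)$.}
\label{fig:edges}
\end{figure}

\begin{lem}
\label{lem:cut}
The following hold whenever the two edges on the left are disjoint.
The edge $\beta$ may be constant.
\begin{align*}
h(\alpha,\gamma_i\beta)&=(1-q)\,h(\alpha,\alpha_i)+q\,h(\alpha,\beta)
  \qquad\text{if $\alpha$ lies outside $\gamma_i$,}\\
h(\alpha_i,\gamma_i\beta)&=(1+qt)\,h_i+qt\,h(\alpha_i,\beta).
\end{align*}
\end{lem}

\begin{proof}
Let $\alpha$ denote the first edge in either case.
Given $\epsilon$, shrink $\gamma_i$ so that it follows $\alpha_i^-$,
turns clockwise about $p_i$ at distance less than $\epsilon$,
and returns along $\alpha_i^+$.
The square now falls into four strips, of which the second lies in
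$\tnu_\epsilon$. The other three give
$$[\alpha,\gamma_i\beta]
=[\alpha,\alpha_i^-]-\mu[\alpha,\alpha_i^+]+\mu[\alpha,\beta],$$
where $\mu$ is the value of $\Phi$ on the path
$y\mapsto\{\alpha(0),\gamma_i(y)\}$, closed up through pairs in $J$.

If $\alpha$ lies outside $\gamma_i$ then $\mu=q^{-1}$ and
$[\alpha,\alpha_i^\pm]=[\alpha,\alpha_i]$.
If $\alpha=\alpha_i$ then the two points also make a clockwise half turn,
so $\mu=(qt)^{-1}$.
In this case, sliding both edges to the left gives
$[\alpha_i,\alpha_i^+]=[\alpha_i^-,\alpha_i]=-[\alpha_i,\alpha_i^-]$.
Now pair with $h$, remembering that this inverts $\mu$.
\end{proof}

\subsection{Coordinates}

Define $\Lambda$-linear maps $\kappa\colon H_2(\tC)\to P(\Lambda)$ and
$L\colon P(\Lambda)\to\bigoplus_i\Lambda x_i$ by
$$\kappa(h)=\sum_{i<j}h_{i,j}\,x_ix_j,\qquad
L(x_ix_j)=q^{i+j}(x_j-tx_i)\quad(i<j).$$

\begin{lem}
\label{lem:relation}
$(1-q)\,L\kappa(h)=(1+qt)\sum_iq^{2i}h_i\,x_i$.
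\end{lem}

\begin{proof}
The edge $\gamma_1\cdots\gamma_n$ can be pushed upwards into $\partial D$
without meeting $\alpha_i$, so $h(\alpha_i,\gamma_1\cdots\gamma_n)=0$.
Removing the factors one at a time by Lemma~\ref{lem:cut} gives
\begin{equation}
\label{eq:relation}
-(1-q)\sum_{j<i}q^{j-1}h_{j,i}+q^{i-1}(1+qt)h_i
+(1-q)\,t\sum_{j>i}q^{j-1}h_{i,j}=0.
\end{equation}
After multiplication by $q^{i+1}$, this says that the two sides of the lemma
have the same coefficient of $x_i$.
\end{proof}

It is convenient to write $L$ in the basis $y_1=x_1$ and $y_j=x_j-tx_1$
for $j>1$:
\begin{equation}
\label{eq:L}
\begin{aligned}
L(x_1x_j)&=q^{1+j}y_j &&(1<j),\\
L(x_ix_j)&=q^{i+j}\bigl(y_j-ty_i+t(1-t)y_1\bigr) &&(1<i<j).
\end{aligned}
\end{equation}

\section{The $(n-2,2)$ representation}
\label{sec:tl}

We can now prove the main theorem.

\begin{thm}
\label{thm:tl}
Let $R$ be a commutative ring with an invertible element $q^\half$,
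regarded as a $\Lambda$-algebra with $t=-q^{-1}$.
The image of the natural map
$$\iota\colon R\otimes H_2(\tC)\to R\otimes H_2(\tC,\tnu)$$
is isomorphic to $(1-q)^2S$ as a representation of $B_n$.
In particular, if $R$ is a domain and $q\neq1$,
it is the $(n-2,2)$ representation of $\TL_n$.
\end{thm}

Theorem 5.1 of \cite{Big03} is the case of a domain
in which $q^2\neq1$ and $q^3\neq1$.
The remaining condition $q\neq1$ is necessary,
since $\iota$ vanishes at $q=1$.

In this section we extend scalars to $R$ without changing notation,
so that $\kappa$ is a map from $R\otimes H_2(\tC)$ to $P=P(R)$.
We show that $(1-q)^2\kappa$ has the same kernel as $\iota$,
that $\kappa$ respects the braid action,
and that the image of $\kappa$ is a copy of $S$.

\subsection{The kernel}

Let $g_{i,j}=[\gamma_i,\gamma_j]$ for $i<j$.
Let $g_{i,i}=[\gamma_i',\gamma_i]$,
where $\gamma_i'$ is a parallel copy of $\gamma_i$ lying just outside it.
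All these edges end on $\partial D$,
so we may regard the $g_{i,j}$ as elements of $H_2(\tC,\partial\tC)$.

\begin{lem}
\label{lem:relative}
The pairings with $g_{i,j}$ for $1\le i\le j<n$ define an isomorphism
from $H_2(\tC,\tnu)$ to $\Lambda^{\binom n2}$.
\end{lem}

\begin{proof}
For $1\le i\le j<n$, let $u_{i,j}\subset C$ be the set of pairs
with one point in $(p_i,p_{i+1})$ and the other in $(p_j,p_{j+1})$.
We first show that lifts of the $u_{i,j}$ form a basis of $H_2(\tC,\tnu)$.

Let $r(z)$ be the point of $[p_1,p_n]$ nearest to $z$,
and let $f_s(z)=(1-s)r(z)+sz$.
For $0<s\le1$, this embeds $D$ in itself, fixes the punctures,
and does not increase distances.
It therefore acts on the pair $(C,\nu_\epsilon)$.
Decreasing $s$ shows that we may replace $C$ by the space of pairs
whose points are less than $\epsilon/2$ from $[p_1,p_n]$.
In that space, the pairs $\{z,w\}$ for which
$r(z),r(w),p_1,\dots,p_n$ are not all distinct
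form a closed subset of the open set $\nu_\epsilon$, so we may excise them.
On what remains we can let $s$ reach $0$.
This is a deformation retraction, preserving $\nu_\epsilon$,
onto the disjoint union of the $u_{i,j}$.
Each $u_{i,j}$ is an open square or triangle,
which for small $\epsilon$ meets $\nu_\epsilon$ in a collar of its boundary.
All of these steps lift to $\tC$, and the claim follows.

The edge $\gamma_k$ crosses the real axis twice, once on each side of $p_k$.
Thus $g_{k,l}$ meets $u_{k,l}$ once, transversely,
and any other $u_{i,j}$ that it meets has $i+j<k+l$.
The matrix of pairings is therefore triangular with units on the diagonal.
\end{proof}

\begin{lem}
\label{lem:kernel}
The maps $\iota$ and $(1-q)^2\kappa$ have the same kernel.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cut}, with $\beta$ constant, to each edge in turn.
This gives
\begin{align*}
\langle\iota h,g_{i,j}\rangle
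  &=(1-q)\,h(\gamma_i,\alpha_j)=(1-q)^2h_{i,j}\qquad(i<j),\\
\langle\iota h,g_{i,i}\rangle
  &=(1-q)\,h(\gamma_i',\alpha_i)=-(1-q)(1+qt)h_i=0.
\end{align*}
The isomorphism of Lemma~\ref{lem:relative} remains one after tensoring
with $R$, so $\iota h=0$ if and only if all of these pairings vanish.
\end{proof}

\subsection{The action}

\begin{lem}
\label{lem:action}
$\kappa(\sigma_kh)=(1+E_k)\kappa(h)$.
\end{lem}

\begin{proof}
The clockwise half twist $\sigma_k^{-1}$ fixes $\alpha_l$ for $l\neq k,k+1$.
It takes the pair $(\alpha_k,\alpha_{k+1})$ to
$(\gamma_k\alpha_{k+1},\alpha_k)$, up to the homotopy in
Figure~\ref{fig:edges}, which avoids those $\alpha_l$.
By Lemma~\ref{lem:cut},
\begin{align*}
(\sigma_kh)(\alpha_l,\alpha_k)
  &=(1-q)\,h(\alpha_l,\alpha_k)+q\,h(\alpha_l,\alpha_{k+1}),\\
(\sigma_kh)(\alpha_l,\alpha_{k+1})&=h(\alpha_l,\alpha_k),\\
(\sigma_kh)(\alpha_{k+1},\alpha_k)
  &=(1+qt)\,h_k-qt\,h(\alpha_{k+1},\alpha_k).
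\end{align*}
The first two lines say that the terms $(ax_k+bx_{k+1})x_l$ of $\kappa(h)$
increase by $(a-b)(x_{k+1}-qx_k)x_l$.
Since $qt=-1$, the third says that the coefficient of $x_kx_{k+1}$ is unchanged.
So are the coefficients that involve neither $k$ nor $k+1$.
This is the definition of $1+E_k$.
\end{proof}

\subsection{The image}

Let $W=M\cdot x_1x_3\subset P$.
Let $P_0$ be the span of $x_1x_2,\dots,x_1x_n$ and, if $n\ge3$, $x_2x_3$.

\begin{lem}
\label{lem:split}
The map $m\mapsto m\cdot x_1x_3$ induces an isomorphism of $\TL_n$-modules
$S\to W$. Moreover $P=W\oplus P_0$.
\end{lem}

\begin{proof}
The map is defined on $S$ because $e_k$ kills $x_1x_3$ for $k\ge5$.
Give $x_ax_b$ the weight $a+b$.
Each $e_k$ raises weight by at most one,
and does so only by changing $x_k$ to $x_{k+1}$, with a unit coefficient.
Hence
$$s_{i,j}\cdot x_1x_3
=(\text{a unit})\,x_{i+1}x_j+(\text{terms of lower weight}).$$
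Each monomial outside $P_0$ occurs exactly once as such an $x_{i+1}x_j$.
The spanning set $\{s_{i,j}\}$ of $S$ is therefore sent
to a basis of a complement of $P_0$.
\end{proof}

\begin{lem}
\label{lem:image}
The image of $\kappa$ is $W$.
\end{lem}

\begin{proof}
Both modules are spanned over $R$ by the images of the corresponding modules
for $\Z[q^{\pm\half}]$, so we may assume that $R$ is this ring.
Then $1-q$ and $1-t$ are not zero divisors.
Lemma~\ref{lem:relation} gives $L\kappa=0$,
and \eqref{eq:L} shows that $L$ is injective on $P_0$.
Thus the image of $\kappa$ meets $P_0$ only in zero.
Since $P=W\oplus P_0$, it is enough to show that the image contains $W$.
We may assume $n\ge4$.
The image is a $\TL_n$-submodule by Lemma~\ref{lem:action},
so we need only show that it contains the generator
$$w=E_1E_3(x_1x_3)=(x_2-qx_1)(x_4-qx_3).$$

Take a thin figure-eight around $p_1,p_2$ and another around $p_3,p_4$,
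so that together they cross each of $\alpha_1,\dots,\alpha_4$ once
and miss the other $\alpha_i$.
Their product is a torus in $C$ on which $\Phi$ is trivial,
as in \cite[Section 3.2]{Big03}.
A lift gives a class $T\in H_2(\tC)$,
and $\kappa(T)$ is a combination of
$x_1x_3$, $x_1x_4$, $x_2x_3$ and $x_2x_4$ with unit coefficients.
Rescale $T$ so that the last coefficient is $1$.
Then $\kappa(T)-w$ lies in $P_0$.
It also lies in the kernel of $L$, because
$$Lw=q^6\bigl((x_4-tx_2)-(x_3-tx_2)-(x_4-tx_1)+(x_3-tx_1)\bigr)=0.$$
Hence $\kappa(T)=w$.
\end{proof}

By Lemmas \ref{lem:kernel}, \ref{lem:action} and \ref{lem:image},
the rule $\iota h\mapsto(1-q)^2\kappa(h)$ is a $B_n$-equivariant isomorphism
from the image of $\iota$ to $(1-q)^2W$.
By Lemma~\ref{lem:split}, $W$ is free over $R$ and isomorphic to $S$.
Theorem~\ref{thm:tl} follows.

\section{A basis}
\label{sec:basis}

We return to coefficients in $\Lambda$ and prove the other theorem of
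\cite{Big03}.

\begin{thm}
\label{thm:free}
The map $\kappa$ is an isomorphism from $H_2(\tC)$ to the module of those
$v\in P(\Lambda)$ for which $Lv$ is divisible by $(1-t)(1+qt)$.
This module is free of rank $\binom n2$.
\end{thm}

Freeness was first proved by Paoluzzi and Paris \cite{PP02}.
We deduce it by recognising \eqref{eq:relation} as the condition
for a chain to be a cycle.

\begin{proof}
Let $U$ be the open disk obtained by removing $\alpha_1,\dots,\alpha_n$
from the interior of $D$.
Let $O_k$ be the open set of pairs in the interior of $D_n$
that have at most $k$ points outside $U$.
Then $O_2$ is the interior of $C$.
The difference $O_1\setminus O_0$ consists of $n$ open three-cells
$\alpha_i\times U$.
The difference $O_2\setminus O_1$ consists of
the open squares $\alpha_i\times\alpha_j$ for $i<j$
and the open triangles $\Delta_i$ of pairs on $\alpha_i$.
By the Thom isomorphism, for $k=1,2$ the module $H_*(\tO_k,\tO_{k-1})$
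is free and concentrated in degree $k$,
and the pairings with lifts of these cells are coordinates on it.

The space $O_0$ is homotopy equivalent to a circle on which $\Phi$
takes the value $t$, so the components of $\tO_0$ are contractible.
Thus $H_2(\tO_1)=0$, and $H_1(\tO_1)$ embeds in $H_1(\tO_1,\tO_0)$.
It follows that
$$H_2(\tC)=\ker\bigl(\partial\colon H_2(\tO_2,\tO_1)\to H_1(\tO_1,\tO_0)\bigr).$$

Let $h\in H_2(\tO_2,\tO_1)$ have pairing $h_{i,j}$ with $[\alpha_i,\alpha_j]$
and pairing $h_i'$ with a lift of $\Delta_i$.
Up to sign, the $i$th coordinate of $\partial h$ is the pairing of $h$
with the boundary of a lift of $\alpha_i\times U$.
That boundary is traced out as the point in $U$ runs up the left side
and down the right side of each $\alpha_j$ in turn.
In other words, it is the square $[\alpha_i,\gamma_1\cdots\gamma_n]$,
collapsed onto the $\alpha_j$.
Its faces, with their sheets and orientations,
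are the strips that gave \eqref{eq:relation}.
The collapsed strip $[\alpha_i,\alpha_i^-]$ covers $\Delta_i$ twice,
once from each side of its diagonal.
The two halves have opposite orientations,
and their sheets differ by $t$ because passing between them
exchanges the two points by a half turn.
So, for a suitable lift and orientation of $\Delta_i$,
the $i$th coordinate of $\partial h$ vanishes exactly when
\eqref{eq:relation} holds with $h_i=(1-t)h_i'$.

Writing $v=\sum h_{i,j}x_ix_j$, we have identified $H_2(\tC)$
with the module of solutions of
$$(1-q)\,Lv=(1-t)(1+qt)\sum_iq^{2i}h_i'\,x_i.$$
The $h_i'$ are determined by $v$.
By unique factorisation in $\Lambda$,
they exist if and only if $(1-t)(1+qt)$ divides $Lv$.
This proves the first assertion.

For $1<i<j$, let
$$z_{i,j}=q^{-i-j}x_ix_j-q^{-1-j}x_1x_j+tq^{-1-i}x_1x_i.$$
Then $P(\Lambda)$ has a basis consisting of the $x_1x_j$,
the element $z_{2,3}$ if $n\ge3$,
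and the differences $z_{i,j}-z_{2,3}$ for $(i,j)\neq(2,3)$.
By \eqref{eq:L}, their images under $L$ are
$q^{1+j}y_j$, $t(1-t)y_1$ and $0$ respectively.
The image of $\kappa$ therefore has as a basis the $\binom n2$ elements
\[
(1-t)(1+qt)\,x_1x_j,\qquad (1+qt)\,z_{2,3},\qquad z_{i,j}-z_{2,3}.\qedhere
\]
\end{proof}

\begin{thebibliography}{Kaw96}

\bibitem[Big01]{Big01}
S.~Bigelow, \emph{Braid groups are linear},
J. Amer. Math. Soc. \textbf{14} (2001), 471--486.

\bibitem[Big03]{Big03}
S.~Bigelow, \emph{The Lawrence-Krammer representation},
Topology and geometry of manifolds (Athens, GA, 2001),
Amer. Math. Soc., 2003.
Numbering follows arXiv:math/0204057.

\bibitem[Big04]{Big04}
S.~Bigelow, \emph{Homological representations of the Iwahori-Hecke algebra},
Geom. Topol. Monogr. \textbf{7} (2004), 493--507.

\bibitem[Bud05]{Bud05}
R.~Budney, \emph{On the image of the Lawrence-Krammer representation},
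J. Knot Theory Ramifications \textbf{14} (2005), 773--789.

\bibitem[FW91]{FW91}
G.~Felder and C.~Wieczerkowski,
\emph{Topological representations of the quantum group $U_q(sl_2)$},
Comm. Math. Phys. \textbf{138} (1991), 583--605.

\bibitem[JK11]{JK11}
C.~Jackson and T.~Kerler,
\emph{The Lawrence-Krammer-Bigelow representations of the braid groups via
$U_q(\mathfrak{sl}_2)$}, Adv. Math. \textbf{228} (2011), 1689--1717.

\bibitem[Kaw96]{Kaw96}
A.~Kawauchi, \emph{A survey of knot theory}, Birkh\"auser, Basel, 1996.

\bibitem[Kra02]{Kra02}
D.~Krammer, \emph{Braid groups are linear},
Ann. of Math. (2) \textbf{155} (2002), 131--156.

\bibitem[Law90]{Law90}
R.~J. Lawrence, \emph{Homological representations of the Hecke algebra},
Comm. Math. Phys. \textbf{135} (1990), 141--191.

\bibitem[Mar22]{Mar22}
J.~Martel, \emph{A homological model for $U_q\mathfrak{sl}(2)$ Verma modules
and their braid representations}, Geom. Topol. \textbf{26} (2022), 1225--1289.

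\bibitem[PP02]{PP02}
L.~Paoluzzi and L.~Paris,
\emph{A note on the Lawrence-Krammer-Bigelow representation},
Algebr. Geom. Topol. \textbf{2} (2002), 499--518.

\bibitem[TL71]{TL71}
H.~N.~V. Temperley and E.~H. Lieb,
\emph{Relations between the `percolation' and `colouring' problem and other
graph-theoretical problems associated with regular planar lattices:
some exact results for the `percolation' problem},
Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 251--280.

\bibitem[Wes95]{Wes95}
B.~W. Westbury, \emph{The representation theory of the Temperley-Lieb algebras},
Math. Z. \textbf{219} (1995), 539--565.

\end{thebibliography}

\end{document}
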